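# The existence threshold for stationary solutions of coagulation–fragmentation equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider coagulation kernels of order $x^\alpha y^\beta$ for $x\le y$ and fragmentation rates of order $x^\gamma$, with arbitrary real $\alpha\le\beta$ and $\gamma$. We show that the threshold for the existence of stationary solutions of finite mass is
$$\gamma_c=\max\{\beta-1,\ \min\{\alpha,\alpha+\beta-1\}\}.$$
Neither detailed balance nor exact homogeneity is assumed. Gelling kernels and singular fragmentation rates are allowed. For product kernels we also prove a non-perturbative uniqueness theorem.

## 1. Introduction

The coagulation–fragmentation equation is
$$\partial_tf(x)=\frac12\int_0^xK(y,x-y)f(y)f(x-y)\,dy-f(x)\int_0^\infty K(x,y)f(y)\,dy-a(x)f(x)+\int_x^\infty a(y)b(x,y)f(y)\,dy .$$
The model coefficients are
$$K=K_0(x^\alpha y^\beta+x^\beta y^\alpha),\qquad a=a_0x^\gamma,\qquad b(x,y)=\frac1yB\Big(\frac xy\Big). \tag{M}$$
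Here $K_0,a_0>0$, $\alpha\le\beta$, and $B$ is a nonnegative function or measure on $(0,1)$ with $\int zB(dz)=1$. We write
$$\lambda=\alpha+\beta,\qquad \mathfrak b_m=\int z^mB(dz),\qquad M_m(f)=\int x^mf(dx).$$
The mass of $f$ is $M_1(f)$.

### 1.1 Previous results

Without detailed balance, the most general existence theorems I know for (M) are the following two. Both give a stationary solution of every mass, and both require $0\le\lambda<1$ and $\gamma\ge0$.

* Escobedo, Mischler and Rodriguez Ricard [8] treat $-1\le\alpha\le0\le\beta\le1$, with $\mathfrak b_{2\alpha}<\infty$, $(\beta,\gamma)\neq(1,0)$ and $(\alpha,\gamma)\ne(0,0)$.
* Laurençot [12] treats $0\le\alpha\le\beta$, with $\gamma>0$ and $B\in L^{p_0}$ for some $p_0>1$. His solutions have finite moments of all orders $m>\lambda$. They lie in $L^{p_1}(x^{m_1+\gamma}dx)$ for some $p_1\in(1,p_0)$ and $m_1\in(\lambda,1)$.

Other results concern special coefficients.

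* Existence and uniqueness are known for constant kernels [1], for $K=k_0+k_1(x+y)$, $a=a_0x$, $B=2$ [6], and for $\alpha=\beta=\gamma$, $B=2$ [5]. Bhattacharya and Throm [2] recently proved uniqueness and stability for small perturbations of constant kernels.
* The critical case $\alpha=\beta=\gamma=1$, $B=2$ is studied in [13, 14] through the Bernstein transform.
* For kernels concentrated near the diagonal, uniqueness can fail [3].
* Krapivsky [11] studies constant $K$ with $a=a_0x^\gamma$ by formal asymptotics. He finds steady states for $\gamma\ge0$ and shattering for $\gamma<0$.

The line $\gamma=\lambda-1$ is critical for scaling [15] and for gelation [7].

### 1.2 Setting

Let $\nu_y(dz)=zy\,b(zy,y)\,dz$. This probability measure on $(0,1)$ describes how the mass of a particle of size $y$ is distributed among fragments of size $zy$. We allow $\nu_y$ to be singular. In (M), $\nu_y=zB(dz)$.

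Fix real numbers $\alpha\le\beta$, $\gamma$ and $\kappa\ge2$. Fix also a nondecreasing function $\omega:(0,\infty)\to[0,1]$ with $\omega(0+)=0$ and $\omega=1$ on $[1,\infty)$. We always assume the following.

* **(H1)** $K\geq 0$ is continuous and symmetric, $K(x,y)\le\kappa x^\alpha y^\beta$ for $x\le y$, and $K(x,y)\ge\kappa^{-1}x^\alpha y^\beta$ for $\kappa x\le y$.
* **(H2)** $a$ is continuous and $\kappa^{-1}x^\gamma\le a(x)\le\kappa x^\gamma$.
* **(H3)** $y\mapsto\nu_y$ is weakly continuous, $\nu_y((0,z])\le\omega(z)$, and $\nu_y((0,1-1/\kappa])\ge1/\kappa$.

In particular, $K$ may vanish on the diagonal. For $\theta>0$ put $\omega_\theta=\int_0^\infty z^{-\theta-1}\omega(z)\,dz$. To obtain finite mass we use one more hypothesis.

* **(H4)** Either $\alpha\le0$ or $\omega_\alpha<\infty$.

The coefficients (M) satisfy (H1)–(H3) with $\omega(z)=\int_{(0,z]}tB(dt)$, and then $\theta\omega_\theta=\mathfrak b_{1-\theta}$. So (H4) is automatic when $\alpha\le1$ and the number of fragments $\mathfrak b_0$ is finite. When $\beta\geq1$, it is necessary for finite mass (Proposition 9).

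For a nonnegative Radon measure $f$ on $(0,\infty)$, the upward and downward mass fluxes through size $R$ are
$$J_+(R)=\iint_{x\le R<x+y}xK(x,y)f(dx)f(dy),\qquad J_-(R)=\int_{y>R}y\,a(y)\,\nu_y((0,R/y])\,f(dy).$$

**Definition.** A *stationary solution* is a measure $f\neq0$ such that $J_+=J_-<\infty$ almost everywhere.

This is the usual notion in integrated form. To see this, let $\psi$ be locally Lipschitz and set
$$\vartheta(x)=x\psi(x),\quad \chi_\vartheta(x,y)=\vartheta(x+y)-\vartheta(x)-\vartheta(y),\quad N_\vartheta(y)=\vartheta(y)-\int z^{-1}\vartheta(zy)\nu_y(dz).$$
If $\psi$ is monotone, or if $\psi'J_\pm\in L^1$, the Fubini–Tonelli theorem gives
$$\int\psi'J_+\,dR=\frac12\iint K\chi_\vartheta\,f f,\qquad \int\psi'J_-\,dR=\int aN_\vartheta\,f. \tag{1}$$
In both cases a stationary solution therefore satisfies
$$\frac12\iint K\chi_\vartheta\,ff=\int aN_\vartheta\,f. \tag{W}$$

In [12], solutions are defined by (W) for all $\vartheta\in W^{1,\infty}$ with $\vartheta(0)=0$. Taking $\psi(x)=\int_x^\infty\phi$ with $0\le\phi\in C_c(0,\infty)$ shows that these are solutions in our sense. Our non-existence results therefore apply to them.

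Conversely, assume (M), $\mathfrak b_0<\infty$ and $M_{1+\gamma}(f)<\infty$. Then
$$\int J_-\frac{dR}R=a_0M_{1+\gamma}(f)\int z|\log z|B(dz)<\infty. \tag{2}$$
For every Lipschitz $\vartheta$ with $\vartheta(0)=0$ we have $|\psi'(x)|\le2\|\vartheta'\|_\infty/x$. So a stationary solution then satisfies (W) for all such $\vartheta$.

### 1.3 New results

Constants $c,C>0$ depend only on $\alpha,\beta,\gamma,\kappa,\omega$ and on the orders of the moments involved. We write $X\asymp Y$ for $cY\le X\le CY$.

**Theorem 1.** Assume (H1)–(H3), and let $\gamma_c=\max\{\beta-1,\min\{\alpha,\lambda-1\}\}$.

**(a)** Suppose $\gamma>\gamma_c$, $\gamma\ne\lambda-1$, and (H4) holds. Then for every $\varrho>0$ there is a stationary solution of mass $\varrho$. Every such solution satisfies
$$M_m(f)\asymp\varrho^{(m+\gamma-\lambda)/(1+\gamma-\lambda)}\qquad(m\ge1).$$

**(b)** If $\gamma<\gamma_c$, there is no stationary solution of finite mass.

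**(c)** Suppose $\gamma=\lambda-1$, $\alpha>0$, $\beta\ge1$, and (H4) holds. Then stationary solutions exist, and all of them have mass in a fixed interval $[c,C]$.

Part (c) covers every case with $\gamma=\lambda-1>\gamma_c$. Some examples of the threshold:

| Kernel | $(\alpha,\beta)$ | $\gamma_c$ |
|---|---|---|
| constant | $(0,0)$ | $-1$ |
| Brownian, $(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})$ | $(-\frac13,\frac13)$ | $-\frac23$ |
| additive, $x+y$, or shear, $(x^{1/3}+y^{1/3})^3$ | $(0,1)$ | $0$ |
| sedimentation, $(x^{1/3}+y^{1/3})^2\lvert x^{2/3}-y^{2/3}\rvert$ | $(0,\frac43)$ | $\frac13$ |
| multiplicative, $xy$ | $(1,1)$ | $1$ |

The next statement contains the main theorem of [12]. It replaces the hypotheses $\lambda<1$ and $\gamma>0$ by a necessary and sufficient condition.

**Corollary 2.** Assume (M) with $0\le\alpha\le\beta\le1$, $\gamma\in\mathbb R$ and $\mathfrak b_0<\infty$. Stationary solutions of every mass exist **if and only if** $\gamma>\lambda-1$. In that case:

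1. They have finite moments of all orders $m>m_0:=\max\{\alpha,\lambda-\gamma\}$.
2. If $\gamma\ge0$, they satisfy (W) for all Lipschitz $\vartheta$ with $\vartheta(0)=0$. If in addition $B$ is a function, they can be chosen to be functions.
3. If $\gamma>0$ and $B\in L^{p_0}$ with $p_0>1$, they can be chosen so that, for each $q>m_0$, $f\in L^{p_1}(x^qdx)$ for some $p_1\in(1,p_0)$.

Under (M), the scaling $f\mapsto L^{\gamma-\lambda-1}f(\cdot/L)$ preserves stationary solutions and multiplies $M_m$ by $L^{m+\gamma-\lambda}$.

**Theorem 3.** Assume (M) with $\alpha=\beta$, $\sigma:=\gamma-\alpha\ge0$ and $\mathfrak b_0<\infty$. Suppose that
$$\pi(dz):=zB(dz)+\sigma\big[B((z,1))-1\big]dz$$
is a nonnegative measure on $(0,1)$. Then there is exactly one stationary solution up to scaling.

For $B=(\eta+2)z^\eta$ with $\eta>-1$, the density of $\pi$ is affine in $z^{\eta+1}$, with endpoint values $\sigma/(\eta+1)$ and $\eta+2-\sigma$. The condition is then $0\le\sigma\le\eta+2$. For example, take constant $K$ and $B=2$. There is exactly one stationary solution of each mass for every $\gamma\in[0,2]$. The cases $\gamma=0$ and $\gamma=1$ are those of [5] and [1].

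Finally, for $\gamma=\alpha<\beta$, the formal asymptotics in [12] predict $f(x)\sim Ax^{-\alpha-1}$ as $x\to0$. The singularity is in fact stronger.

**Proposition 4.** Assume (M) with $\gamma=\alpha<\beta<\alpha+1$ and $\mathfrak b_0<\infty$. For every stationary solution there is $s>0$ such that $\int_0^1x^{\alpha+s}f(dx)=\infty$.

Two cases on the threshold $\gamma=\gamma_c$ are not settled here: solutions with heavy tails when $\gamma=\beta-1$, and finiteness of the mass when $\gamma=\alpha>\beta-1>0$. Nothing is claimed about stability, or about uniqueness when $\alpha<\beta$.

**Method and credit.** Unlike [8, 12], we do not use the evolution equation. We normalise the moment $M_{1+\alpha}$ instead of the mass, and obtain compactness directly from $J_+=J_-$. Flux identities and truncated measure-valued problems are used in [9] for coagulation with a source. The jump process in Section 4 is a truncation of the tagged-mass process, as in [4]. The comparison of tails in Section 7 is inspired by the distance used in [10] for the Cauchy problem.

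## 2. Flux inequalities

Set
$$\delta=1+\gamma-\beta,\qquad A(R)=\int_{(0,R]}x^{1+\alpha}f(dx),\qquad T(R)=\int_{(R,\infty)}y^\beta f(dy).$$
Restricting $J_+$ to $x\le R/\kappa$, $y>R$, and using (H2)–(H3) for $J_-$, we get
$$J_+(R)\ge\kappa^{-1}A(R/\kappa)T(R),\qquad J_-(R)\le\kappa\int_{y>R}\omega(R/y)\,y^{\delta+\beta}f(dy). \tag{3}$$
In the opposite direction, Tonelli's theorem and (H1)–(H3) give, for measurable $\phi\ge0$,
$$\int\phi J_+\le\kappa\iint_{u\le v}u^\alpha v^\beta\Big[u\int_u^{u+v}\phi+v\int_v^{u+v}\phi\Big]f(du)f(dv), \tag{4}$$
$$\int\phi J_-\ge\kappa^{-2}\int y^{1+\gamma}\Big[\int_{(1-1/\kappa)y}^y\phi\Big]f(dy). \tag{5}$$

**Lemma 5.** If $\delta>0$ and $J_-\le J_+$ a.e. on $(R,\infty)$, then
$$T(4R)\le C\,T(R)\int\max\{x,R\}^{-\delta}x^{1+\alpha}f(dx).$$

*Proof.* Take $\phi(r)=r^{-\delta-1}\mathbf 1_{r>2R}$. Since $1-1/\kappa\ge1/2$, the right side of (5) is at least $\kappa^{-3}T(4R)$. The bracket in (4) vanishes unless $v>R$. For $v>R$ it is at most
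$$\delta^{-1}u\max\{u,R\}^{-\delta}+uv^{-\delta}\le Cu\max\{u,R\}^{-\delta}.\qquad\square$$

**Lemma 6.** Let $f$ be a stationary solution.

(i) For all $R>0$, both $A(R)$ and $T(R)$ are positive and finite.

(ii) Let $\delta>0$. Suppose either that $\gamma\ge\alpha$, or that $\gamma\ge\lambda-1$ and $M_1(f)<\infty$. Then $M_m(f)<\infty$ for all $m\ge1+\alpha$.

*Proof.* (i) Suppose $x_*=\inf\operatorname{supp}f>0$. For $(1-1/\kappa)x_*<R<x_*$ we would have $J_+(R)=0<J_-(R)$. Hence $x_*=0$.

Suppose $x^*=\sup\operatorname{supp}f<\infty$. Choose $y_0\in\operatorname{supp}f$ with $\kappa y_0<x^*$, so that $K>0$ near $(x^*,y_0)$. For $x^*<R<x^*+y_0$ we would have $J_-(R)=0<J_+(R)$. Hence $x^*=\infty$.

So $A$ and $T$ are positive. They are finite by (3) and monotonicity.

(ii) In both cases $\int_1^\infty x^{\lambda-\gamma}f<\infty$, because $\lambda-\gamma\le\beta$ or $\lambda-\gamma\le1$, respectively. Since $1+\alpha-\delta=\lambda-\gamma$, the integral in Lemma 5 tends to $0$ as $R\to\infty$, by dominated convergence. Thus $T(4R)/T(R)\to0$, and $T$ decays faster than any power. $\square$

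## 3. A priori estimates

Call $\theta\ge0$ *admissible* if $\theta=0$, or if $\omega_\theta<\infty$ and at least one of the inequalities $\theta<\delta$, $\gamma>\alpha$ holds. Note that $\alpha<\delta$ is equivalent to $\gamma>\lambda-1$. Therefore
$$\gamma>\gamma_c\text{ and (H4)}\quad\Longrightarrow\quad\delta>0\text{ and }\theta=\max\{\alpha,0\}\text{ is admissible}. \tag{6}$$

The following proposition applies both to stationary solutions and to their approximations.

**Proposition 7.** Let $\delta>0$ and $L>0$. Let $f$ be a nonnegative measure with $M_{1+\alpha}(f)=L^\delta$ and $0<T(L)<\infty$. Suppose that
$$J_+\le J_-\ \text{ a.e. on }(0,L),\qquad J_-\le J_+\ \text{ a.e. on }(L,\infty).$$
If $\theta$ is admissible and $m\ge1+\alpha-\theta$, then
$$M_m(f)\asymp L^{m+\gamma-\lambda},\qquad\int_{(0,rL]}x^mf(dx)\le\varepsilon(r)L^{m+\gamma-\lambda}.$$
Here $\varepsilon(r)\to0$ as $r\to0$, and $\varepsilon$ depends only on the same data as the constants.

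*Proof.* Replace $f$ by $L^{\lambda-\gamma}$ times its image under $x\mapsto x/L$. Replace the coefficients by $L^{-\lambda}K(Lx,Ly)$, $L^{-\gamma}a(Lx)$ and $\nu_{Ly}$. Then (H1)–(H3) hold with the same $\kappa$ and $\omega$, and the fluxes become $L^{\lambda-2\gamma-1}J_\pm(LR)$. So we may assume $L=1$.

*Step 1: large sizes.* Lemma 5 gives $T(4R)\le C_0R^{-\delta}T(R)$ for $R\ge1$. Hence $T(4^k)\le C_0^k4^{-\delta k(k-1)/2}T(1)$, and
$$\int_{y>1}y^mf(dy)\le C\,T(1)\qquad\text{for each }m\in\mathbb R. \tag{7}$$
Fix $R_0\ge1$ with $C_0R_0^{-\delta}\le\frac12$. Then
$$T(1)= T(4R_0)+\int_{(1,4R_0]}y^\beta f\le\tfrac12T(1)+C.$$
So $T(1)\le C$, and $M_m(f)\le C$ for each $m\ge1+\alpha$.

*Step 2: small sizes.* Define
$$\Omega(R)=\delta\int_1^\infty t^{-\delta-1}\omega(Rt)\,dt=\delta R^\delta\int_R^\infty z^{-\delta-1}\omega(z)\,dz.$$
This function is continuous and nondecreasing. It satisfies $\Omega(0+)=0$ and $\Omega=1$ on $[1,\infty)$.

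For $y\le1$, restricting the first integral to $t>1/y$ gives $y^\delta\omega(R/y)\le\Omega(R)$. For $y>1$ we have $\omega(R/y)\le\omega(R)\le\Omega(R)$. So (3) and (7) give, for $R<1$,
$$J_-(R)\le\kappa\,\Omega(R)\big(T(R)+CT(1)\big)\le C\,\Omega(R)T(R).$$
Combine this with the lower bound for $J_+$ in (3), and divide by $T(R)\in(0,\infty)$. We obtain
$$A(R/\kappa)\le C\,\Omega(R). \tag{8}$$
This holds first for a.e. $R<1$, and then for all $R<1$ by monotonicity of $A$ and continuity of $\Omega$. It is trivial for $R\ge1$.

By (8) and Step 1, there are constants $r_0<1<R_1$ with $\int_{(r_0,R_1]}x^{1+\alpha}f\ge\frac12$. Hence $M_m(f)\ge c$ for each real $m$, and $T(r_0)\ge c$. This proves the proposition for $\theta=0$.

*Step 3: $\theta>0$.* It suffices to treat $m=1+\alpha-\theta$. Since $x^{-\theta}=C\int_{\kappa x}^{2\kappa x}R^{-\theta-1}dR$, we have
$$\int_{(0,r]}x^{1+\alpha-\theta}f\le C\int_0^{2\kappa r}R^{-\theta-1}A(R/\kappa)\,dR. \tag{9}$$
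If $\theta<\delta$, then $\int_0^\infty R^{-\theta-1}\Omega(R)\,dR=\delta\omega_\theta/(\delta-\theta)<\infty$, and (8) finishes the proof.

Suppose instead that $\gamma>\alpha$. For a.e. $R<r_0$, (3) and $T(R)\ge c$ give
$$A(R/\kappa)\le C\int\omega(R/y)y^{1+\gamma}f(dy).$$
Put $w(s)=\int_0^sz^{-\theta-1}\omega(z)\,dz\le\omega_\theta$. For $2\kappa r\le r_0$, (9) yields
$$\int_{(0,r]}x^{1+\alpha-\theta}f\le C\int y^{1+\gamma-\theta}\,w(2\kappa r/y)\,f(dy). \tag{10}$$
In particular $M_{1+\alpha-\theta}\le C(1+M_{1+\gamma-\theta})$. The same inequality holds for every smaller positive $\theta$. Each application raises the order of the moment by $\gamma-\alpha>0$. After finitely many applications the order is at least $1+\alpha$, and Step 1 gives $M_{1+\alpha-\theta}\le C$.

Finally, split the right side of (10) at $y=\sqrt r$. It is at most $C\big(r^{(\gamma-\alpha)/2}+w(2\kappa\sqrt r)\big)$, which tends to $0$ with $r$. $\square$

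## 4. Existence

**Proposition 8.** If $\gamma>\beta-1$, there is a stationary solution with $M_{1+\alpha}(f)=1$. Under the hypotheses of Theorem 1(a), there is a stationary solution of any prescribed mass $\varrho>0$.

*Proof.* *Step 1: a truncated problem.* Let $I_n=[1/n,n]$ and
$$K_n(x,y)=K(x,y)+n^{-1}\min\{x,y\}^\alpha\max\{x,y\}^\beta>0.$$
With these kernels, (H1)–(H3) hold with $\kappa+1$ in place of $\kappa$. Fix $0<L_-\le L_+$, to be chosen independently of $n$. Take $n$ so large that $1/n<L_-\le L_+<n$.

For a probability measure $p$ on $I_n$ and $L\in[L_-,L_+]$, set
$$f_{p,L}(dx)=\frac{L^\delta\,x^{-1}p(dx)}{\int y^\alpha p(dy)},$$
so that $M_{1+\alpha}(f_{p,L})=L^\delta$. For $\psi\in C(I_n)$ define
$$\mathcal L_{p,L}\psi(x)=\int K_n(x,y)\big[\psi(\min\{x+y,n\})-\psi(x)\big]f_{p,L}(dy)+a(x)\int\big[\psi(\max\{zx,1/n\})-\psi(x)\big]\nu_x(dz).$$
For fixed $n$ the jump rates are bounded uniformly in $(p,L)$. So for some $\tau>0$, every operator $I+\tau\mathcal L_{p,L}$ is positive on $C(I_n)$ and fixes the constants.

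Put $e=1+\gamma-\lambda$ and consider the map
$$(p,L)\longmapsto\Big((I+\tau\mathcal L_{p,L})^*p,\ \ \operatorname{proj}_{[L_-,L_+]}\big(L+e\,(\varrho-M_1(f_{p,L}))\big)\Big).$$
It sends the compact convex set $\mathcal P(I_n)\times[L_-,L_+]$ to itself. It is weakly continuous, because the coefficients are continuous and $p\mapsto p\otimes p$ is weakly continuous. By the Schauder–Tychonoff theorem it has a fixed point $(p_n,L_n)$. The measure $f_n=f_{p_n,L_n}$ satisfies
$$\int\mathcal L_{p_n,L_n}\psi(x)\;xf_n(dx)=0\qquad\text{for all }\psi\in C(I_n). \tag{11}$$

Let $J^n_\pm$ be the fluxes of $f_n$ for the kernel $K_n$. For $\psi\in C^1(I_n)$, (11) reads $\int_{I_n}\psi'(J_+^n-J_-^n)=0$. So $J^n_+=J^n_-$ a.e. on $I_n$. Also $J_+^n=0$ below $1/n$, and $J_-^n=0$ above $n$.

Moreover $\max\operatorname{supp}f_n=n$. Otherwise, since $K_n>0$, we would have $J^n_-=0<J^n_+$ just above the support. Thus Proposition 7 applies to $f_n$ with $L=L_n$. Its constants are independent of $n$ and $L_\pm$.

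*Step 2: choice of $L_\pm$.* For the first assertion take $L_-=L_+=1$; the value of $\varrho$ is then irrelevant.

For the second assertion we have $e\ne0$, and (6) and Proposition 7 give $M_1(f_n)\asymp L_n^e$. Choose $L_-$ so small and $L_+$ so large that $e(\varrho-M_1(f_n))$ would be positive if $L_n=L_-$ and negative if $L_n=L_+$. The fixed point equation for $L_n$ then excludes both endpoints and forces $M_1(f_n)=\varrho$.

*Step 3: the limit.* By Proposition 7, the measures $x^{1+\alpha}f_n$ are tight on $(0,\infty)$ and have bounded moments of each nonnegative order. Along a subsequence they converge narrowly to a nonzero measure $x^{1+\alpha}f$. Proposition 7 also shows that $x^mf_n\to x^mf$ narrowly whenever $m\ge1+\alpha-\theta$ with $\theta$ admissible. So the normalisation $M_{1+\alpha}=1$, respectively $M_1=\varrho$, passes to the limit.

Let $\psi'\ge0$ be continuous with support in $[r,R]\subset(0,\infty)$, and let $\vartheta=x\psi$. For $u\le v$,
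$$0\le\chi_\vartheta(u,v)=u\int_u^{u+v}\psi'+v\int_v^{u+v}\psi'\le2R\|\psi'\|_\infty\,u\,\mathbf 1_{v>r/2}.$$
Hence $K\chi_\vartheta/(uv)^{1+\alpha}$ is continuous and bounded by a multiple of $v^{\beta-1-\alpha}\mathbf 1_{v>r/2}$, and so by a polynomial. The same bound, with a factor $1/n$, holds with $K_n-K$ in place of $K$. Likewise $aN_\vartheta/y^{1+\alpha}$ is continuous, vanishes for $y\le r$, and is bounded by a polynomial.

We can therefore pass to the limit in both expressions in (1). This gives $\int\psi'J_+=\int\psi'J_-<\infty$, so $f$ is a stationary solution. $\square$

**Proof of Theorem 1(a).** Existence is Proposition 8. Let $f$ be any stationary solution of mass $\varrho$. By Lemma 6, Proposition 7 applies with $L^\delta=M_{1+\alpha}(f)$. By (6), $M_m(f)\asymp L^{m+\gamma-\lambda}$ for all $m\ge1$. The case $m=1$ gives $\varrho\asymp L^{1+\gamma-\lambda}$, and the moment bounds follow. $\square$

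**Proof of Theorem 1(c).** Here $\delta=\alpha>0$, so solutions exist by Proposition 8. Since $\gamma\ge\alpha$, Lemma 6 shows that Proposition 7 applies to every stationary solution.

If $\beta>1$, then $\gamma>\alpha$ and $\theta=\alpha$ is admissible. Hence $M_1(f)\asymp L^0=1$.

Now let $\beta=1$, so that $\gamma=\alpha$ and $T(R)$ is the mass above size $R$. The rescaling in the proof of Proposition 7 preserves mass, so we may take $L=1$. Step 2 of that proof gives $M_1(f)\ge c$.

For the upper bound, (8) and $\Omega(R)\le\alpha\omega_\alpha R^\alpha$ show that the mass in any interval $[R/(2\kappa),R]$ is at most a constant $C_1$. Let $r<r_1/(2\kappa)$. Multiply $J_+=J_-$ by $R^{-\alpha-1}$, integrate over $(r,r_1)$, and use (3):
$$c\,T(r_1)\big[T(r)-T(r_1/(2\kappa))\big]\le T(r_1)\int_r^{r_1}R^{-\alpha-1}A(R/\kappa)\,dR\le\kappa^2\omega_\alpha T(r).$$
Therefore
$$T(r_1)\,[T(r)-T(r_1)-C_1]\le C\,T(r).$$
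This also holds for $r\ge r_1/(2\kappa)$, since the left side is then nonpositive.

The function $T$ decreases to $0$, with jumps of size at most $C_1$. Given $r$, we can thus choose $r_1$ with $|T(r_1)-T(r)/2|\le C_1$. If $T(r)\ge8C_1$, we get $\frac3{32}T(r)^2\le CT(r)$. So $T(r)\le C$ for all $r$, that is, $M_1(f)\le C$. $\square$

## 5. Non-existence

**Proposition 9.** Let $f$ be a stationary solution.

(i) Necessarily $\gamma\ge\beta-1$. If $\gamma=\beta-1$, then $M_{1+\alpha}(f)\le\kappa^2$, and $M_m(f)=\infty$ for all large $m$.

(ii) If $\gamma<\alpha$, then $\int_0^1x^{\lambda-\gamma}f(dx)=\infty$.

(iii) Under (M), if $\alpha>0$, $\beta\ge1$ and $M_1(f)<\infty$, then $\mathfrak b_{1-\alpha}<\infty$.

*Proof.* (i) If $\delta\le0$, then (3) gives $J_-(R)\le\kappa R^\delta T(R)$. By (3) and Lemma 6(i), it follows that $A(R/\kappa)\le\kappa^2R^\delta$ for a.e. $R$. Let $R\to\infty$. For $\delta<0$ this contradicts $f\ne0$. For $\delta=0$ it gives $M_{1+\alpha}\le\kappa^2$.

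Suppose that $\delta=0$ and that all moments of order at least $1+\alpha$ are finite. For $s\ge1$ we have $(x+y)^s-x^s\ge sx^{s-1}y$. Restricting to $x>1$, $y\le1/\kappa$, we obtain
$$\frac s\kappa A(1/\kappa)\int_{x>1}x^{s+\beta}f\le\int sR^{s-1}J_+=\int sR^{s-1}J_-\le\kappa M_{s+\beta}(f).$$
For large $s$ this implies
$$\int_{x>1}x^{s+\beta}f\le\int_{x\le1}x^{s+\beta}f\le A(1).$$
Letting $s\to\infty$ gives $T(1)=0$, contrary to Lemma 6(i).

(ii) Let $s=\alpha-\gamma>0$ and $\phi(r)=r^{s-1}\mathbf 1_{r<R}$. The right side of (5) is at least $cA(R)$. The bracket in (4) is at most $Cu\min\{v,R\}^s\mathbf 1_{u\le R}$. Dividing by $A(R)\in(0,\infty)$, we find
$$\int v^\beta\min\{v,R\}^sf(dv)\ge c\qquad\text{for all }R>0.$$
Now $\beta+s=\lambda-\gamma$ and $T(1)<\infty$. If $\int_0^1v^{\lambda-\gamma}f$ were finite, the left side would tend to $0$ as $R\to0$, by dominated convergence.

(iii) By (4), $\int R^{-\alpha-1}J_+\le CM_1M_\beta$. This is finite because $M_\beta\le M_1+T(1)$. On the other hand,
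$$\int R^{-\alpha-1}J_-=\alpha^{-1}a_0(\mathfrak b_{1-\alpha}-1)M_{1+\gamma-\alpha}(f).\qquad\square$$

**Proof of Theorem 1(b).** If $\gamma<\beta-1$, use (i). Otherwise $\gamma<\alpha$ and $\lambda-\gamma>1$, so (ii) gives $M_1(f)=\infty$. $\square$

## 6. Densities and proof of Corollary 2

**Proposition 10.** Assume (M) and the hypotheses of Theorem 1(a). Suppose that $\gamma\ge0$ and that $B$ is a function. Then the solution of mass $\varrho$ constructed in Proposition 8 is a function. If moreover $\alpha\ge0$, then for $p>1$,
$$\Big(\int x^{p+\gamma}f^p\,dx\Big)^{1/p}\le\big\|z^{1-\gamma(1-1/p)}B\big\|_{L^p(0,1)}\;M_{(1+\gamma)/p}(f). \tag{12}$$

*Proof.* First let $\alpha\ge0$, so that $K_n$ is nondecreasing in each variable. As in the $L^p$ estimates of [12], this monotonicity gives the coagulation term a sign. Put
$$g_n=xf_n,\qquad \Lambda(x)=\int K_n(x,y)f_n(dy),\qquad S_n(x)=\int_{y>x}\frac x{y^2}B\Big(\frac xy\Big)a(y)g_n(dy).$$
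For a measure $\mu$, let $G\mu$ be the image of $K_n(x,y)\mu(dx)f_n(dy)$ under $(x,y)\mapsto x+y$. Read as an identity between measures, (11) gives
$$(a+\Lambda)g_n=Gg_n+S_n\ \text{ on }(1/n,n),\qquad\Lambda(1/n)\,g_n(\{1/n\})=J_-^n(1/n).$$

Since $\gamma\ge0$, Step 3 of Proposition 8 shows that $ag_n\to ag$ narrowly, where $g=xf$. This has two consequences. First,
$$J_-^n(1/n)\le\int\omega(1/(ny))\,a(y)g_n(dy)\to0.$$
Second, $S_n\to S$ in $L^1$, where $S$ is defined from $g$ in the same way. Indeed, the kernel defining $S_n$ is a bounded continuous function of $y$ with values in $L^1(dx)$.

Let $\ell$ be Lebesgue measure on $[1/n,n)$. Monotonicity of $K_n$ gives $G\ell\le\Lambda\,dx$. For $N>0$, let $u=(g_n-N\ell)_+$ on $[1/n,n)$. On $(1/n,n)$ we have
$$(a+\Lambda)(g_n-N\ell)\le Gu+(S_n-Na)_+ .$$
The right side is nonnegative, so it also dominates $(a+\Lambda)u$ there. The total mass of $Gu$ is $J_-^n(1/n)+\int_{(1/n,n)}\Lambda u$. Integrating and cancelling the terms with $\Lambda$, we get
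$$\int_{(1/n,n)}a\,u\le J_-^n(1/n)+\int(S_n-Na)_+dx.$$
By lower semicontinuity of the positive part,
$$\int a\,(g-N\,dx)_+\le\int(S-Na)_+dx. \tag{13}$$
Letting $N\to\infty$ shows that $g$ has no singular part.

Multiply (13) by $p(p-1)N^{p-2}$ and integrate over $N>0$. This gives $\int ag^p\le\int a^{1-p}S^p$. Minkowski's integral inequality, applied to the definition of $S$, then gives (12).

If $\alpha<0$, replace $f_n$, $K_n$ and $a$ by $x^\alpha f_n$, $(xy)^{-\alpha}K_n$ and $x^{-\alpha}a$. Identity (11) and the measure $ag_n$ are unchanged, and the new kernel is nondecreasing. The same argument shows that $f$ has no singular part. $\square$

**Proof of Corollary 2.** Here $\gamma_c=\lambda-1$ and (H4) holds. Theorem 1 therefore settles the case $\gamma\ne\lambda-1$. For $\gamma=\lambda-1$ there are three cases.

* If $\beta<1$, then $\gamma<\alpha$, and Proposition 9(ii) excludes finite mass.
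* If $\beta=1$ and $\alpha>0$, the masses are bounded by Theorem 1(c).
* If $\beta=1$ and $\alpha=0$, the masses are bounded by Proposition 9(i).

This proves the equivalence.

Now let $\gamma>\lambda-1$. Every $\theta\in(0,\min\{1,\delta\})$ is admissible, so Proposition 7 gives item 1. Item 2 follows from (2) and Proposition 10.

For item 3, the right side of (12) is finite for $p=\min\{p_0,1+\gamma,1+1/\gamma\}$. Given $q>m_0$, write $q=(1-t)m+t(p+\gamma)$ with $t>0$ small and $m>m_0$. Hölder's inequality gives
$$\int x^qf^{1-t+tp}dx\le M_m(f)^{1-t}\Big(\int x^{p+\gamma}f^pdx\Big)^t<\infty.\qquad\square$$

## 7. Uniqueness: proof of Theorem 3

Here $\delta=1+\sigma>0$, so a stationary solution exists by Proposition 8. Let $f_1,f_2$ be two stationary solutions and put $h_i=x^\alpha f_i$. By Lemma 6(ii), all moments of $h_i$ of order at least $1$ are finite. After scaling $f_2$, we may assume $M_1(h_1)=M_1(h_2)$. We must show $h_1=h_2$. Equation (W) reads
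$$K_0\iint\chi_\vartheta\,h_ih_i=a_0\int x^\sigma N_\vartheta\,h_i. \tag{14}$$

*The case $\sigma=0$.* Take $\vartheta=x^k$ with an integer $k\ge2$. The numbers $u_k=M_k(h_i)/k!$ satisfy
$$a_0(1-\mathfrak b_k)u_k=K_0\sum_{j=1}^{k-1}u_ju_{k-j},\qquad1-\mathfrak b_k\ge1-\mathfrak b_2>0.$$
So they are determined by $u_1$. By comparison with the Catalan numbers, they grow at most geometrically. Hence $xh_1$ and $xh_2$ have the same moments and a finite exponential moment, and they coincide.

*The case $\sigma>0$.* Now $\theta=1$ is admissible, so $h_1$ and $h_2$ are finite measures by Proposition 7. Put
$$\Pi=K_0(h_1+h_2),\qquad D(x)=(h_1-h_2)((x,\infty)),\qquad W(x)=\Pi((0,\infty))+a_0x^\sigma.$$
Then $WD\in L^1$, and $\int D\,dx=M_1(h_1)-M_1(h_2)=0$.

Take $\vartheta(x)=\int_0^x\phi$ with $\phi\in C_c(0,\infty)$, which is allowed by (2). Subtracting the two identities (14) gives $\int F\,(h_1-h_2)=0$, where
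$$F(x)=\int\chi_\vartheta(x,y)\Pi(dy)-a_0x^\sigma N_\vartheta(x).$$
We have $F(0+)=0$, and
$$-N_\vartheta(x)=x\int_0^1\phi(zx)\big[B((z,1))-1\big]dz,\qquad-N_\vartheta'(x)=\int\phi(zx)zB(dz)-\phi(x).$$
Therefore
$$F'(x)=\int\phi(x+y)\Pi(dy)+a_0x^\sigma\int\phi(zx)\pi(dz)-W(x)\phi(x).$$
By Fubini's theorem, $\int F'D\,dx=0$. Since $\phi$ is arbitrary, $WD=PD$ a.e., where
$$Pu(x)=\int_{y<x}u(x-y)\Pi(dy)+a_0\int(x/z)^\sigma u(x/z)\,\frac{\pi(dz)}z .$$

The measure $\pi$ is a probability measure, because $\int_0^1B((z,1))dz=\mathfrak b_1=1$. So $P$ is a positive operator, and $\int Pu=\int Wu$ whenever $Wu\in L^1$. Positivity gives $WD_\pm\le PD_\pm$. Both sides have the same integral, so
$$WD_\pm=PD_\pm\quad\text{a.e.}$$

Since $\mathfrak b_0>1$ and $\sigma>0$, there are $z_0,c_0>0$ with $\pi\ge c_0\,dz$ on $(0,z_0)$. Thus, for a.e. $x$,
$$W(x)D_\pm(x)\ge a_0c_0\int_{x/z_0}^\infty y^{\sigma-1}D_\pm(y)\,dy.$$
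Suppose $D\ne0$. Since $\int D=0$, both $D_+$ and $D_-$ are nonzero. Then both are positive at almost every sufficiently small $x$, which is impossible. So $D=0$ and $h_1=h_2$. $\square$

## 8. Proof of Proposition 4

Let $d=\beta-\alpha\in(0,1)$, $h=(K_0/a_0)x^\alpha f$ and $H_s=M_s(h)$. Equation (W) becomes
$$\iint y^d\chi_\vartheta(x,y)\,h(dx)h(dy)=\int N_\vartheta\,h, \tag{15}$$
valid whenever $\vartheta(x)/x$ is locally Lipschitz and monotone. Suppose the proposition fails. Since $\delta=1-d>0$, Lemma 6(ii) then shows that $H_s<\infty$ for all $s>0$.

Taking $\vartheta=x^s$ with $0<s\le d/2$ in (15) gives
$$(H_d+1-\mathfrak b_s)H_s=\iint y^d\big[(x+y)^s-y^s\big]h(dx)h(dy).$$
By concavity, for $t>0$,
$$(1+t)^s-1\le\frac{2s}d\big[(1+t)^{d/2}-1\big]\le\frac{2s}dt^{d/2}.$$
So the double integral lies between $0$ and $\frac{2s}dH_{d/2}H_{s+d/2}=O(s)$. Since $\liminf_{s\to0}H_s>0$, we conclude that $H_d+1=\mathfrak b_0$. By convexity, $\mathfrak b_0-\mathfrak b_s\ge s(\mathfrak b_0-1)$. Hence $H_s$ stays bounded as $s\to0$, and $H_0<\infty$ by Fatou's lemma.

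Now take $\vartheta=1-e^{-qx}$ in (15), and write $E_s(q)=\int x^se^{-qx}h(dx)$. Using $H_d=\mathfrak b_0-1$, we get
$$\int\big[E_0(qz)-E_0(q)\big]B(dz)=\big(H_0-E_0(q)\big)E_d(q).$$
By convexity of $E_0$, the left side is at least $(\mathfrak b_0-1)qE_1(q)$. By Hölder's inequality, the right side is at most $H_0E_1^dE_0^{1-d}$. Hence
$$-\frac{E_0'(q)}{E_0(q)}=\frac{E_1(q)}{E_0(q)}\le\Big(\frac{H_0}{(\mathfrak b_0-1)q}\Big)^{1/(1-d)}.$$
The right side is integrable at infinity, so $E_0(q)$ has a positive limit as $q\to\infty$. But $h$ is a finite measure on $(0,\infty)$, so $E_0(q)\to0$. This contradiction proves the proposition. $\square$
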